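# Cone decompositions from Lagrangian cobordisms by testing against a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosshard proved that a Lagrangian cobordism in a stopped Liouville manifold expresses one of its ends as an iterated cone of the others in the derived partially wrapped Fukaya category. We give a simpler proof. We place the cobordism over a cylinder and pair it with the zero section. The pairing vanishes when the cobordism lies above the zero section. Once the cobordism is pushed down, one application of Stokes' theorem filters the pairing by the ends.

## 1. Introduction

The aim of this note is to simplify the passage from Lagrangian cobordisms to exact triangles in wrapped Floer theory.

Biran and Cornea [BC13, BC14] showed that monotone Lagrangian cobordisms give iterated cone decompositions in the derived Fukaya category. Bosshard [Bos] proved the analogous statement for a Liouville manifold $W$, where both the cobordism and its ends may go to infinity in $W$.

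**Theorem 1.1** (Bosshard). *If $L_0,\dots,L_n$ are the ends of a Lagrangian cobordism $V\subset\mathbb C\times W$, listed counterclockwise, then*
$$L_0\cong[L_n\to L_{n-1}\to\cdots\to L_1]$$
*in the derived wrapped Fukaya category of $W$.*

Here $[M\to N]$ denotes a mapping cone. We prove the full version [Bos, Theorem 4.5], with gradings, an arbitrary stop on $W$ and any admissible Liouville form on $\mathbb C$. It is Theorem 4.3 below.

### 1.1. Strategy of the proof

We replace the plane by a cylinder $T^*S$, with coordinates $(q,p)$ and zero section $S$. The test objects are the products $S\times K$ with $K\subset W$. Since $S$ is closed and $p\,dq$ vanishes on it, these products are already conical, and it suffices to wrap $K$.

We first place $V$ in $\{p>0\}$ with its ends pointing upwards. It then misses all the wrapped test objects, so it defines the zero module over the wrapped category of $W$.

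Next we push $V$ down until only its ends remain over $\{p\ge-2\}$. Integrating a one-form $\eta(p)\,dq$ around a holomorphic polygon shows that the same module is now filtered by the ends. A filtration of zero with quotients $L_1,\dots,L_n,L_0[1]$ is the desired decomposition.

### 1.2. Relation to other work

The proof in [Bos] follows a proposal of Sheridan and Smith [SS, §6.2]. It puts $n+1$ stops on $\mathbb C$ and transports the exact triangles of the resulting category along the Künneth functor of Ganatra, Pardon and Shende [GPS24]. To identify the terms, it adapts the proof of the Künneth theorem. This involves cofinal wrappings of conicalized products, monotonicity estimates, and continuation between product and conical almost complex structures.

We share with [Bos] the foundations of the wrapped category and the statement of the Künneth theorem. We need neither the category of the stopped disk nor the analysis just listed, and we count only the polygons that define the wrapped category. In exchange, Section 3 puts the cobordism in position by elementary deformations. No lemma of [Bos] is used.

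Several ideas come from earlier work.

- Filtering by the ends and then displacing the test curve is the method of [BC14].
- Cobordisms over a cylinder appear in [SS], and Tanaka [Tan] pairs cobordisms with perturbed zero sections of $T^*\mathbb R^k$.
- Confining curves by Stokes' theorem is modelled on the integrated maximum principle of Abouzaid and Seidel [AS].
- Formula (2.1) is a suspension of the Liouville flow, a device also used in [HHL].
- Lemma 3.2 is a Gray–Moser argument, as in [CE, Proposition 11.8] and [Bos, §3.2].

Related decompositions, which we do not use, are known for thin cobordisms attached at infinity [GPS24] and for sheaves [AIL].

### 1.3. Structure of the text

Section 2 fixes notation and gives a formula for conicalized products. Section 3 moves a cobordism into position. Section 4 contains the Floer theory and the proof of the theorem.

## 2. Constructions in Liouville manifolds

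### 2.1. Notation

Let $(W,\lambda_W)$ be the completion of a Liouville domain $W^{int}$ with contact boundary $(\partial W,\alpha)$. Let $\mathfrak g\subset\partial W$ be a closed subset, the *stop*. We write $c\cdot w$ for the image of $w$ under the Liouville flow for time $\log c$. Define $r:W\to[1,\infty)$ by $r=1$ on $W^{int}$ and $r(c\cdot y)=c$ for $y\in\partial W$, $c\ge1$.

A function $H$ is *linear* where $H(c\cdot w)=cH(w)$, and our sign convention is $\omega(X_H,\cdot)=-dH$. A Lagrangian is *conical* where the Liouville form vanishes on it. An *object* is a properly embedded exact Lagrangian which, at infinity, is conical and avoids the stop. Objects carry a grading and a Pin structure whenever these are in use. Two objects are *isotopic* if a smooth family of objects joins them.

### 2.2. Products over the cylinder

For large $b$, put
$$S=\mathbb R/2b\mathbb Z,\qquad X=T^*S\times W,\qquad \lambda=p\,dq+\lambda_W,\qquad \mathfrak h=S\times\mathfrak g,$$
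where $S$ also denotes the zero section. Thus $\mathfrak h$ is the product stop of [GPS24] when $T^*S$ has no stop. We grade $T^*S$ by the vertical line field and give all fibers the same grading. Anything in $T^*\mathbb R\times W$ that lies over a bounded interval of $q$ will be regarded as lying in $X$, by taking $b$ large.

We recall the *conicalization* $\gamma\,\tilde\times\,L$ of [GPS24] when $\gamma$ is the zero section or a fiber. Let $L\subset W$ be an object with compactly supported primitive $f$, and extend $f$ to $W$ with compact support. Choose a cutoff $\phi$ on $T^*S$ which vanishes on a large compact set and which, at infinity, is Liouville invariant and equals $1$ near $\gamma$. Put $\lambda^t=\lambda-t\,d(\phi f)$. Moser's method gives a Hamiltonian isotopy $\Theta_t$, equal to the identity near $S\times W$, with $\Theta_t^*\lambda=\lambda^t$ at infinity. Then $\gamma\,\tilde\times\,L=\Theta_1(\gamma\times L)$. In particular $S\,\tilde\times\,L=S\times L$.

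For a fiber there is an explicit model. Let $s:\mathbb R\to(0,\infty)$ be smooth and proportional to $|p|$ for large $|p|$, and set
$$E(q_0,L,s)=\big\{\big(q_0-s'(p)f(x),\ p,\ s(p)\cdot x\big):\ p\in\mathbb R,\ x\in L\big\}.\tag{2.1}$$

**Lemma 2.1.** *$E=E(q_0,L,s)$ is an object of $(X,\mathfrak h)$ isotopic to $T^*_{q_0}S\,\tilde\times\,L$.*

*Proof.* The parametrization is an embedding, and it pulls $\lambda$ back to the compactly supported form $d\big((s-ps')f\big)$. At infinity $E$ meets $\{p=0\}$ only in $\{q_0\}\times\partial L$, so it avoids $\mathfrak h$.

The allowed functions $s$ form a convex set. We may therefore take $|s'|$ so small that $\phi=1$ near $E$ for large $|p|$. Define $E^t$ by (2.1), using the Liouville flow of $\lambda_W-t\,df$ and the primitive $(1-t)f$. By the same computation, $\lambda^t$ is exact on $E^t$ and vanishes on it at infinity. Since $E^0=E$ and $E^1=T^*_{q_0}S\times L$, the family $\Theta_t(E^t)$ is the required isotopy. ∎

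## 3. Cobordisms in Liouville manifolds

### 3.1. Definition and gradings

Let $\lambda_{\mathbb C}$ be a Liouville form on $\mathbb C$ that induces the standard orientation and makes $\mathbb C$ the completion of a disk $\mathbb C^{int}$. Near the boundary $\partial\mathbb C$ and outside it, we use coordinates with $\lambda_{\mathbb C}=p\,dq$ and $\partial\mathbb C=\{p=1\}$. Then $q$ increases counterclockwise.

**Definition 3.1.** A *Lagrangian cobordism* with ends $L_0,\dots,L_n$ is a properly embedded exact Lagrangian $V\subset\mathbb C\times W$, conical outside $\mathbb C^{int}\times W^{int}$, with the following properties.

1. $V\cap(\partial\mathbb C\times W^{int})$ is the union of the sets
$$\{(q_j-f_j(x),\,1,\,x):\ x\in L_j\cap W^{int}\}.\tag{3.1}$$
Here $L_j$ is an object with a primitive $f_j$ supported in the interior of $W^{int}$. The set (3.1) lies over a closed arc $I_j\ni q_j$, and the arcs $I_0,\dots,I_n$ are disjoint and ordered counterclockwise.
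2. $V$ is disjoint from $\mathbb C^{int}\times\mathfrak g$.

This is [Bos, Definition 3.2] written in coordinates. There the ends are conicalizations of products $\gamma_j\times L_j$, with $\gamma_j$ a ray, and they have small angular width. Such an end crosses $\partial\mathbb C\times W^{int}$ in a Legendrian graph over $L_j$, up to an isotopy of $L_j$. The Legendrian condition for $dq+\lambda_W$ gives (3.1).

A grading of $V$ induces one on $L_j$ once the ray $\gamma_j$ is graded. We grade $\gamma_1$ and transport its grading counterclockwise to $\gamma_2,\dots,\gamma_n$ and finally to $\gamma_0$. Denote the resulting graded ends by $L_1,\dots,L_n,L_{n+1}$, and put
$$L_0=L_{n+1}[-1].\tag{3.2}$$
Up to a common shift, this is the convention of [Bos, §4.6]. There, chords of degree one between consecutive linking disks correspond to our transport, and the two chords of degree zero produce the shift (3.2).

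From now on the ends are indexed by $1,\dots,n+1$. Cutting $\partial\mathbb C$ between the last and the first makes $q$ real valued, with $q_1<\dots<q_{n+1}$.

### 3.2. From the plane to the cylinder

**Lemma 3.2.** *There is an exact Lagrangian $V^+\subset\{p>0\}\subset T^*\mathbb R\times W$, diffeomorphic to $V$ and lying over a bounded interval of $q$, such that:*

- *$V^+$ is conical outside $\{p\le1\}\times W^{int}$;*
- *$V^+$ meets $\{p=1\}\times W^{int}$ in the sets (3.1);*
- *$V^+$ is disjoint from $\{p\le1\}\times\mathfrak g$.*

*Proof.* Put $V^{int}=V\cap(\mathbb C^{int}\times W^{int})$. By Moser's theorem, $\mathbb C^{int}$ embeds symplectically in the strip $\{0<p\le1\}$ by a map that is given by the coordinates $(q,p)$ near an arc containing all the $I_j$. On the image, $\lambda_{\mathbb C}=p\,dq+dF$ with $F=0$ near this arc.

The projection of $V^{int}$ to the strip meets $\{p=1\}$ only within the $I_j$. Without changing $F$ near this projection, we may thus replace it by a function on $T^*\mathbb R$ with compact support in $\{0<p<1\}$. Put $\lambda_t=\lambda+t\,dF$. Completing $V^{int}$ by the Liouville flow of $\lambda_1$ gives a copy of $V$ in $\{p>0\}$, over a bounded interval of $q$. It remains to make this copy conical for $\lambda$.

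For $R>1$ let $X_R=\{|p|\le R,\ r\le R\}$. Define $\psi_t$ on $\partial X_R$ to be the identity on the faces $|p|=R$, and on the face $r=R$ put
$$\psi_t(z,R\cdot y)=\big(z,\ R\cdot \mathrm{Reeb}_\alpha^{\,tF(z)/R}(y)\big),\qquad z=(q,p),\ y\in\partial W.$$
Then $\psi_t^*\lambda=\lambda_t$ on $\partial X_R$. Extend $\psi_t$ outside $X_R$ so that it conjugates the Liouville flow of $\lambda_t$ to that of $\lambda$. The identity $\psi_t^*\lambda=\lambda_t$ persists.

This isotopy is generated by the Hamiltonian $\lambda(\dot\psi_t)-F\circ\psi_t^{-1}$, which is supported in a set of the form $\{p\ge\delta,\ |q|\le\delta^{-1}\}$ with $\delta>0$. Extend the Hamiltonian over $X_R$, with support in a set of the same form. Now $\psi_1(V)$ is exact, lies in $\{p>0\}$, and is $\lambda$-conical outside $X_R$.

On the face $p=R$, it is the image of (3.1) under the Liouville flow. Its projection from the face $r=R$ to $\partial W$ is obtained from that of $V\cap(\mathbb C^{int}\times\partial W)$ by Reeb flows of time at most $\max|F|/R$. So it misses $\mathfrak g$ when $R$ is large. Take $V^+=R^{-1}\cdot\psi_1(V)$. ∎

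The grading and Pin structure of $V$ carry over to $V^+$, since $\mathbb C^{int}$ is contractible. The rays have become equally graded fibers, so the graded ends of $V^+$ are $L_1,\dots,L_{n+1}$.

### 3.3. Pushing a cobordism below the zero section

**Proposition 3.3.** *There are objects $V^+,V^-,P_1,\dots,P_{n+1}$ of $(X,\mathfrak h)$, lying over $-b<q<b$, such that:*

- *(a) $V^+\subset\{p>0\}$, and $V^-$ is isotopic to $V^+$;*
- *(b) $P_j$ is isotopic to $T^*_{q_j}S\,\tilde\times\,L_j$;*
- *(c) over $\{p\ge-2\}$, the object $V^-$ is the disjoint union of the $P_j$, with the same gradings and Pin structures;*
- *(d) over $\{-2\le p\le0\}$, the object $P_j$ is contained in $\{q=q_j\}\times L_j'$ for a Lagrangian $L_j'\subset W$ that is conical at infinity.*

*Proof.* Start with $V^+$ from Lemma 3.2.

*Step 1: straightening the ends.* The region $\Omega=\{p\ge r\}$ is swept out by $\{p=1\}\times W^{int}$ under the forward Liouville flow. In $\Omega$, therefore, $V^+$ is the union of the sets (2.1) for $(q_j,L_j)$, with $s(p)=p$. Choose a new function $s$ as in §2.2 with
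$$s(p)=p\text{ near }1,\qquad 0\le s'\le1\text{ on }[-2,\infty),\qquad s'=0\text{ on }[2,10],\qquad s(p)\le p/5\text{ for }p\ge10.$$
Note that $s\le2$ on $[-2,10]$. Put $E_j=E(q_j,L_j,s)$.

Interpolate linearly from the old function to the new one on $[1,\infty)$. Throughout, $0\le s'\le1$ and $s\le p$. The first inequality keeps the $j$-th end over $I_j$. The second, together with $s=p$ near $1$, shows that the end and its primitive do not change near $\partial\Omega$. After this isotopy we have
$$V^+\cap\Omega=\bigsqcup_j E_j\cap\Omega .$$

*Step 2: choosing a height function.* Let $A\subset\partial W$ be the projection of $V^+\cap(\{p\le1\}\times\partial W)$. It is compact, contains every $\partial L_j$, and misses $\mathfrak g$. Put
$$B=\{r\le2\}\cup\big([1,\infty)\cdot A\big).$$
Flowing backwards shows that $V^+\setminus\Omega$ projects into $B$. Since $A\cap\mathfrak g=\emptyset$, there is a smooth function $G$ on $W$ which, at infinity, is linear and vanishes near the stop, and which satisfies
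$$0\le G<5r\ \text{ on }W,\qquad G\ge4r\ \text{ on }B.$$

Consider a point $(q,p,w)$ of $V^+\cup\bigcup E_j$ with $p\ge G(w)-2$. We claim that it lies in $\Omega$. We also claim that if $p\le G(w)$ and the point is on $E_j$, then $q=q_j$ and $w\in s(2)\cdot L_j$. On $E_j$, write $w=s(p)\cdot x$.

- If the point is on $E_j$ with $x\in W^{int}$ and $p\ge10$, then $p\ge5s(p)\ge5r(w)>G(w)$. Both claims follow.
- For every other point of $E_j$ with $p\ge-2$, and for every point of $V^+\setminus\Omega$, we have $w\in B$. Hence $p\ge4r(w)-2\ge2r(w)$, so the point lies in $\Omega$ and $p\ge2$. On $E_j$, either $2\le p\le10$, where $s$ is constant, or $x\notin W^{int}$, where $f_j=0$ and $L_j$ is conical. In both cases $q=q_j$ and $w\in s(2)\cdot L_j$.

*Step 3: shearing.* Choose a compactly supported function $\chi(q)$ with $\chi'=1$ on an interval over which $V^+$ and all the $E_j$ lie. If $\varphi_G^t$ is the Hamiltonian flow of $G$, the flow of $\chi(q)G(w)$ is
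$$(q,p,w)\longmapsto\big(q,\ p-t\chi'(q)G(w),\ \varphi_G^{\,t\chi(q)}(w)\big).\tag{3.3}$$
It preserves $G$. So its trajectories for $0\le t\le1$ that end in $\{|p|\le2\}$ stay in $\{|p|\le Cr\}$, where $C=2+5\max|\chi'|$.

Multiply $\chi G$ by a cutoff that equals $1$ near $\{|p|\le Cr\}$, is supported in $\{|p|\le2Cr\}$, and is Liouville invariant at infinity. The resulting Hamiltonian is linear at infinity and vanishes near $\mathfrak h$, so its flow moves objects by isotopies. Let $\Psi$ be its time-one map. On $\{|p|\le2\}$, the map $\Psi^{-1}$ agrees with the inverse of (3.3) at $t=1$. In particular,
$$\Psi^{-1}\{p\ge-2\}=\{p\ge\chi'G-2\}.$$

Put $V^-=\Psi(V^+)$ and $P_j=\Psi(E_j)$. Then (a) is clear, and (b) follows from Lemma 2.1. The two claims of Step 2 give (c) and (d), with $L_j'=\varphi_G^{\chi(q_j)}(s(2)\cdot L_j)$. ∎

## 4. Wrapped Floer theory and the cone decomposition

### 4.1. The partially wrapped category

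We use the category $\mathcal W$ of [GPS20, §3] and [GPS24, §2], and write $\mathcal Y(Q)=\mathcal W(-,Q)$ for the Yoneda module of $Q$. These are the facts we need.

**(W1)** Isotopic objects are isomorphic. If $T\rightsquigarrow T^{(1)}\rightsquigarrow T^{(2)}\rightsquigarrow\cdots$ is a cofinal wrapping, then $HW(T,Q)=\varinjlim HF(T^{(i)},Q)$.

**(W2)** An isotopy $(T_t)_{t\ge0}$ is a cofinal wrapping if its speed at infinity is bounded below by a positive constant, as measured by some contact form on the complement of the stop [GPS20, Lemma 3.29], [GPS24, Lemma 2.2].

**(W3)** Take countably many objects with cofinal sequences in general position. They form a directed $A_\infty$-category $\mathcal O$. Its operations count holomorphic polygons for generic domain-dependent compatible almost complex structures that are Liouville invariant at infinity. For any such choices, localizing $\mathcal O$ at the continuation elements gives the corresponding full subcategory of $\mathcal W$, up to quasi-equivalence. Localization of modules is exact, and $HN_{\rm loc}(T)=\varinjlim HN(T^{(i)})$ [GPS20, §§3.1, 3.5].

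**(W4)** (Künneth theorem, [GPS24, Theorem 1.5].) There is an $A_\infty$-bifunctor
$$\mathcal K:\mathcal W(T^*S)\times\mathcal W_{\mathfrak g}(W)\to\mathcal W_{\mathfrak h}(X),\qquad(\gamma,K)\mapsto\gamma\,\tilde\times\,K,$$
which maps the tensor product of the morphism complexes quasi-isomorphically to the morphism complex of the products.

Let $\mathcal T\subset\mathcal O$ consist of some of the cofinal sequences, and let $Q$ be an object of $\mathcal O$ that lies below all of them in the order. The localization of the $\mathcal T$-module $CF(-,Q)$ maps naturally to the restriction of $\mathcal Y(Q)$. This map is a quasi-isomorphism, because by (W1) and (W3) both sides compute the same direct limit.

### 4.2. Testing against the zero section

Let $\iota=\mathcal K(S,-)$, so that $\iota(K)=S\times K$. For an object $Q$ of $(X,\mathfrak h)$, define the $\mathcal W_{\mathfrak g}(W)$-module
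$$M(Q)=\iota^*\mathcal Y(Q).$$
By (W1), it depends up to quasi-isomorphism only on the isotopy class of $Q$. The compact curve $S$ meets each fiber once, so $HW(S,T_q^*S)$ is free of rank one. Grade $S$ so that its generator $e$ has degree zero.

**Lemma 4.1.**

1. *$S\times K$ has a cofinal wrapping of the form $S\times K_t$.*
2. *If $Q\subset\{p>0\}$, then $M(Q)\cong0$.*
3. *$M(T_q^*S\,\tilde\times\,L)\cong\mathcal Y(L)$.*

*Proof.* (1) Choose a smooth function $\nu\ge0$ on $\partial W$ with zero set $\mathfrak g$. Let $K_t$ be the image of $K$ under the flow of a Hamiltonian equal to $r\nu$ at infinity. Then $\partial K_t$ avoids $\mathfrak g$ and moves with unit speed for $\alpha/\nu$. The submanifold $S\times(\partial W\setminus\mathfrak g)$ is closed in $\partial_\infty X\setminus\mathfrak h$, so $\alpha/\nu$ extends from it to a contact form on $\partial_\infty X\setminus\mathfrak h$. Now apply (W2).

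(2) Every $S\times K_t$ is disjoint from $Q$, so $HW(S\times K,Q)=0$ by (W1).

(3) By the Yoneda lemma, the class $\mathcal K(e\otimes1_L)$ defines a module map $\mathcal Y(L)\to M(T_q^*S\,\tilde\times\,L)$. On cohomology this map is $a\mapsto\pm\mathcal K(e\otimes a)$, which is an isomorphism by (W4). ∎

### 4.3. The filtration by the ends

**Proposition 4.2.** *There are $\mathcal W_{\mathfrak g}(W)$-modules $0=M_0,M_1,\dots,M_{n+1}\cong M(V^-)$ and exact triangles*
$$M_{j-1}\to M_j\to M(P_j)\to M_{j-1}[1],\qquad j=1,\dots,n+1.$$

*Proof.* Let $Q$ stand for any of $V^-,P_1,\dots,P_{n+1}$.

*Choice of data.* For one $K$ in each isotopy class, take a cofinal sequence $S\times K_i$ from Lemma 4.1. Perturb the $K_i$ slightly so that at infinity they avoid each other and the $L_j'$. By Proposition 3.3(d), the products $S\times K_i$ are then disjoint at infinity from each other and from every $Q$. Small compactly supported perturbations put them in general position and keep them in $\{p>-1\}$. Let $\mathcal T$ be the directed category of these test objects.

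For polygons with boundary on test objects and at most one $Q$, we use almost complex structures that preserve the splitting $T(T^*S)\oplus TW$ over $\{p\le-1\}$. The forward Liouville flow preserves both the splitting and this region. Hence such structures can be taken invariant at infinity, and they form a contractible space. Each polygon has its corners in $\{p>-1\}$, where the structure is unconstrained on compact sets, so a generic choice is regular. We use the same choice for all the $Q$.

*Stokes' theorem.* Let $\beta=\eta(p)\,dq$, where $\eta=-1$ for $p\le-2$, $\eta=0$ for $p\ge-1$, and $\eta'>0$ in between. The form $\beta$ vanishes on the test objects. Define $\tau:Q\to\mathbb R$ by
$$\tau=q\ \text{ on }Q\cap\{p\le-1\},\qquad\tau=q_j\ \text{ on }Q\cap\{p\ge-2\}\text{ along the end }P_j.$$
By Proposition 3.3(c) and (d), this is well defined and $\beta|_Q=-d\tau$.

Let $u$ be a polygon contributing to the $\mathcal T$-module $CF(-,Q)$. Suppose its module input lies on the end $P_i$ and its output on the end $P_j$. With the boundary orientation, the side of $u$ on $Q$ runs from the input to the output. Therefore
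$$0\ \le\ \int u^*\big(\eta'(p)\,dp\wedge dq\big)\ =\ \int_{\partial}u^*\beta\ =\ q_i-q_j.\tag{4.1}$$
The inequality holds pointwise, because the almost complex structure is split on the support of $\eta'$.

If $i=j$, the integrand vanishes identically. The $T^*S$-component of $u$ then has zero derivative wherever $-2<p\circ u<-1$. For $c\in(-2,-1)$, the set $\{p\circ u=c\}$ is thus open and closed in the domain. It omits the corners, so it is empty. Hence
$$i=j\quad\Longrightarrow\quad u\text{ is contained in }\{p\ge-1\}.\tag{4.2}$$

*The filtration.* Let $N_j\subset CF(-,V^-)$ be spanned by the intersection points on $P_1,\dots,P_j$. Since $q_1<\dots<q_{n+1}$, inequality (4.1) shows that $N_j$ is a submodule.

The operations of $N_j/N_{j-1}$ count polygons for $Q=V^-$ with input and output on $P_j$. Those of $CF(-,P_j)$ count polygons for $Q=P_j$. By (4.2), both kinds lie in $\{p\ge-1\}$, and there the two boundary conditions agree by Proposition 3.3(c). They are therefore the same polygons with the same signs, and
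$$N_j/N_{j-1}=CF(-,P_j).$$

Localize these modules. By §4.1, $N_{n+1}$ and $N_j/N_{j-1}$ become the restrictions of $\mathcal Y(V^-)$ and $\mathcal Y(P_j)$ to the full subcategory of objects isomorphic to some $S\times K$. The functor $\iota$ takes values in this subcategory. Let $M_j$ be the pullback along $\iota$ of the localization of $N_j$. Localization and pullback are exact, which gives the triangles. ∎

### 4.4. The cone decomposition

**Theorem 4.3.** *Let $(W,\mathfrak g)$ be a stopped Liouville manifold and $V\subset\mathbb C\times W$ a graded Lagrangian cobordism. Let its ends $L_0,\dots,L_n$ be ordered counterclockwise and graded as in §3.1. Then*
$$L_0\cong\big[L_n[-1]\to\big[L_{n-1}[-1]\to\cdots\to[L_2[-1]\to L_1]\cdots\big]\big]$$
*in $D\mathcal W_{\mathfrak g}(W)$.*

*Proof.* Proposition 3.3(b) and Lemma 4.1(3) give $M(P_j)\cong\mathcal Y(L_j)$. By Proposition 4.2, therefore,
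$$M_1\cong\mathcal Y(L_1),\qquad M_j\cong[\mathcal Y(L_j)[-1]\to M_{j-1}].$$
So $M_n$ is the Yoneda module of the stated iterated cone.

On the other hand, Proposition 3.3(a) and Lemma 4.1(2) give
$$M_{n+1}\cong M(V^-)\cong M(V^+)\cong0.$$
The last triangle and (3.2) now yield $M_n\cong\mathcal Y(L_{n+1})[-1]=\mathcal Y(L_0)$. The Yoneda embedding of $D\mathcal W_{\mathfrak g}(W)$ is exact and fully faithful, so the theorem follows. ∎

Gradings served only to record shifts. The same argument without them proves Theorem 1.1.
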